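\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tk}{\mathsf T_k}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nonlinear diffusion with signed measure data]{The porous medium and fast diffusion equations with signed measure data on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Porous medium equation; fast diffusion; signed measures; uniqueness; initial trace; convex integration.}

\begin{abstract}
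We prove that the Cauchy problem for $u_t=\Delta(|u|^{m-1}u)$, $m>0$, on an arbitrary complete Riemannian manifold has at most one solution for each finite signed Radon measure, and that the solution map is a contraction from total variation to $L^1$. No curvature bound is assumed. A solution exists for every such measure if $m>(N-2)_+/N$, and otherwise exactly when the measure does not charge sets of zero $C_{2,1/(1-m)}$ capacity. The proof rests on a local theorem on initial traces, which also settles the uniqueness problem for signed measures in $\R^N$ in the optimal growth class. Solutions are required to satisfy entropy inequalities, which hold automatically in $L^{m+1}_\loc$, and a condition at infinity, which holds automatically on Cartan--Hadamard manifolds. Neither requirement can be dropped. In particular, for every $m\neq1$ we construct nonzero distributional solutions with compact support in space and time.
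\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_t=\Delta(u^m) & \text{in } Q:=M\times(0,T),\\
u=\mu & \text{on } M\times\{0\},
\end{cases}
\end{equation}
where $M$ is a smooth connected Riemannian manifold without boundary, of dimension $N\ge1$, $m>0$, $0<T\le\infty$, and $\mu$ is a signed Radon measure. We write $u^m$ for $|u|^{m-1}u$, and understand $u^{1/m}$ and $u^{m-1/2}$ in the same way.

\smallskip
In $\R^N$ the theory of nonnegative solutions is classical. Pierre \cite{P82} proved uniqueness for finite measures and $m\ge1$. The optimal classes of data were treated in \cite{AC,BCP,DK84} for $m>1$ and in \cite{HP,DK88} for fast diffusion. If $m\le(N-2)/N$ a Dirac mass is not an admissible datum \cite{BF}, and the admissible nonnegative measures are described by a capacity \cite{P87}. For solutions that change sign, the uniqueness theorems of \cite{BCP,HP} require the datum to be attained in $L^1_\loc$. Uniqueness for signed measures is recorded as an open problem in \cite{DaK} and \cite[Section 4]{KM}. Korten and Moore \cite{KM} proved it for Lipschitz nonlinearities at bounded distance from a linear function, a class that excludes the powers $m\ne1$.

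On manifolds, the closest work is that of Grillo, Muratori and Punzo \cite{GMP}. For $m>1$, on Cartan--Hadamard manifolds of dimension $N\ge3$, they construct a weak solution for every finite signed measure. They prove uniqueness under two further assumptions: the solutions are nonnegative, and the radial Ricci curvature is at least $-C(1+\operatorname{dist}(x,o)^2)$. The later uniqueness results for measure data that we know of, such as \cite{GMPS,RC} for weighted and fractional equations, again concern nonnegative solutions. The results of \cite{GMP21,Su1,Ch} allow general geometries, but their initial data are functions.

\smallskip
We remove the sign restriction and all assumptions on curvature, topology and dimension, and we cover every $m>0$. On any complete manifold we show that two solutions with data $\mu$ and $\nu$ satisfy
\[
\|u(t)-v(t)\|_1\le|\mu-\nu|(M),
\]
and we determine the finite measures for which a solution exists. Our class of solutions contains that of \cite{GMP}, so all the solutions constructed there are unique. To our knowledge the result for signed measures is new even in $\R^N$, where we also treat data that grow at infinity.

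The main difficulty is that weak convergence of $u(t)$ to $\mu$ allows cancellation. A priori $u_+(t)$ and $u_-(t)$ could converge to $\mu_++\zeta$ and $\mu_-+\zeta$ with $\zeta\neq0$. We show that both would then lie, up to a small error, above the same nonnegative function of mass close to that of $\zeta$. This is impossible, since $u_+u_-=0$. The argument is local. It uses potentials and a shift in time, as in \cite{P82}, but no dual problem. The geometry at infinity enters only afterwards, through a variant of Yau's $L^p$ Liouville argument \cite{Yau}, which needs nothing but completeness.

We also show that the equation cannot simply be read in the sense of distributions: for every $m\ne1$ there are nonzero compactly supported distributional solutions, continuous in time with values in $L^1$. They are unbounded, whereas nonnegative distributional solutions of the Euclidean porous medium equation are continuous \cite{DK93}.

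\smallskip
Section \ref{Stat} contains the definitions and the statements. Section \ref{Pre} collects standard tools, and Section \ref{Aux} establishes local estimates. Existence is proved in Section \ref{Ex}, the results on traces and uniqueness in Section \ref{Un}, and the nonuniqueness theorem in Section \ref{Non}.

\section{Statements of the main results}\label{Stat}

Integrals in which no measure is shown are taken with respect to the Riemannian volume $\mathcal V$ and to $dt$. Measures converge \emph{vaguely} (written $\rightharpoonup$) if they converge against $C_c(M)$, and \emph{narrowly} if they converge against $C_b(M)$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, of functions or of measures. A \emph{distributional solution} is a function $u$ such that $u,u^m\in L^1_\loc(Q)$ and $u_t=\Delta u^m$ in $\mathcal D'(Q)$.

\begin{den}\label{def-ent}
A distributional solution $u$ is an \emph{entropy solution} if, for every $k\in\R$,
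\begin{equation}\label{ent}
\kappa_k[u]:=\Delta|u^m-k^m|-\partial_t|u-k|\ge0\quad\text{in }\mathcal D'(Q).
\end{equation}
\end{den}

These are the Kruzhkov-type inequalities used in \cite{Car}, and each $\kappa_k[u]$ is a Radon measure. In Section \ref{Aux} we prove that every distributional solution in $L^{m+1}_\loc(Q)$ is an entropy solution, and that for $m\ge1$ the entropy solutions are exactly the locally bounded distributional solutions. We also prove that entropy solutions have a representative in $C((0,T);L^1_\loc(M))$, which we always use.

\begin{den}\label{def-sol}
Let $\mu$ be a finite signed Radon measure. A \emph{solution of problem \eqref{CP}} is an entropy solution $u\in L^\infty((0,T);L^1(M))$ such that $u(t)\to\mu$ narrowly as $t\to0$ and
\begin{equation}\label{inf}
\lim_{|k|\to\infty}\kappa_k[u](M\times(s,t))=0\quad\text{for all }0<s<t<T.
\end{equation}
\end{den}

Condition \eqref{inf} is borrowed from the theory of kinetic solutions \cite{CP}. Here it prevents mass from entering at infinity. If $u$ is bounded on $M\times(s,t)$, then $\kappa_k[u]$ vanishes there for large $|k|$. Hence the weak solutions of \cite[Definition 2.1]{GMP}, which are bounded away from $t=0$, are solutions in our sense.

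\subsection{Existence and uniqueness}
For $m<1$ we call $\mu$ \emph{diffuse} if, in every chart, it vanishes on the Borel sets of zero Bessel capacity $C_{2,1/(1-m)}$. If $(N-2)_+/N<m<1$, then points have positive capacity and every measure is diffuse.

\begin{thm}\label{thm-ex}
Let $M$ be complete, let $m>0$, and let $\mu$ be a finite signed Radon measure. Problem \eqref{CP} has a solution if and only if either $m\ge1$, or $m<1$ and $\mu$ is diffuse. In that case one can take $T=\infty$.
\end{thm}

\begin{thm}\label{thm-un}
Let $M$ be complete and $m>0$. If $u$ and $v$ are solutions of \eqref{CP} with data $\mu$ and $\nu$, then
\begin{equation}\label{contr}
\int_M(u(t)-v(t))_+\le(\mu-\nu)_+(M)\quad\text{for all }t\in(0,T).
\end{equation}
In particular, \eqref{CP} has at most one solution. If $m>1$, then also $\int_Mu(t)=\mu(M)$ for all $t$.
\end{thm}

Conservation of mass was proved on Cartan--Hadamard manifolds in \cite{GMP}; see \cite{Su2} for recent results on doubly nonlinear equations.

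\subsection{Initial traces}
Theorem \ref{thm-un} follows from the next result, in which $M$ need not be complete. It applies, for instance, in any Euclidean domain, whatever the boundary conditions.

\begin{thm}\label{thm-tr}
Let $m>0$ and let $u,v$ be entropy solutions such that
\begin{equation}\label{locmass}
\sup_{0<t<T}\int_K\big(|u(t)|+|v(t)|\big)<\infty\quad\text{for every compact }K\subset M.
\end{equation}
Then, as $t\to0$, $u(t)$ and $v(t)$ converge vaguely to signed Radon measures $\mu$ and $\nu$, and
\[
u_\pm(t)\rightharpoonup\mu_\pm,\qquad (u(t)-v(t))_+\rightharpoonup(\mu-\nu)_+ .
\]
In particular, if $\mu=\nu$, then $u(t)-v(t)\to0$ in $L^1_\loc(M)$.
\end{thm}

By the uniform boundedness principle, a bound like \eqref{locmass} near $t=0$ is necessary for the vague limits to exist.

In the geometric setting of \cite{GMP}, and for fast diffusion on any complete manifold, both \eqref{inf} and narrow convergence are automatic. Put
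\[
\alpha:=\frac N{N(m-1)+2},\qquad\beta:=\frac2{N(m-1)+2}=1-\alpha(m-1)\qquad(m\ge1).
\]

\begin{thm}\label{thm-all}
Suppose that either $M$ is complete and $m<1$, or $M$ is a Cartan--Hadamard manifold and $m\ge1$. Then every entropy solution $u\in L^\infty((0,T);L^1(M))$ is the solution of \eqref{CP} whose datum is the vague limit $\mu$ of $u(t)$. In the second case $\|u(t)\|_\infty\le C(N,m)\,t^{-\alpha}|\mu|(M)^\beta$.
\end{thm}

In Euclidean space we can allow measures of infinite total variation.

\begin{thm}\label{thm-eu}
Let $M=\R^N$ and $T<\infty$. Let $u,v$ be entropy solutions that satisfy \eqref{locmass} and have the same vague limit as $t\to0$. If $m<1$, then $u=v$. If $m>1$, the same is true provided
\begin{equation}\label{growth}
\sup_{0<t<T}\ \sup_{R\ge1}\ R^{-N-\frac2{m-1}}\int_{B_R}\big(|u(t)|+|v(t)|\big)<\infty .
\end{equation}
\end{thm}

The growth in \eqref{growth} is that of the existence theory of \cite{BCP}. It is the largest possible for nonnegative solutions \cite{AC}.

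\subsection{Sharpness of the notion of solution}
Set
\[
q_*(m):=\sup_{\lambda>0}\Big(m+\frac1{1+\lambda}-\frac m{1+\lambda^m}\Big)<m+1 .
\]
Taking $\lambda$ large if $m>1$ and small if $m<1$, we see that $q_*(m)>\max\{1,m\}$ for $m\ne1$.

\begin{thm}\label{thm-non}
Let $m\neq1$ and $\max\{1,m\}<q<q_*(m)$. On any $M$ there are infinitely many distributional solutions $u\in C((0,T);L^q(M))$ with compact support in $Q$.
\end{thm}

All these solutions have zero initial datum. The nonzero ones violate \eqref{ent} for $k=0$, so they do not belong to $L^{m+1}(Q)$. We do not determine the least integrability exponent that forces \eqref{ent}; it lies between $q_*(m)$ and $m+1$.

\begin{oss}
For $m\ge1$, condition \eqref{inf} cannot be omitted on general complete manifolds, because of the well-known existence of integrable harmonic functions (cf.\ \cite{LS}). Give $\R\times\mathbb S^1$ the complete metric $a(x)^2(dx^2+d\theta^2)$, where $1/a(x)=\sqrt{2+x^2}\,\log(2+x^2)$. The function $x$ is harmonic, so $u=x^{1/m}$ is a stationary, locally bounded, integrable entropy solution. Since $\kappa_k[u](M\times(s,t))=4\pi(t-s)$ for all $k$, it differs from the solution with the same datum given by Theorem \ref{thm-ex}.
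\end{oss}

\section{Preliminaries on manifolds and on the Dirichlet problem}\label{Pre}

Let $P_t$ be the minimal heat semigroup of $M$ (see \cite{Gr}). It is positivity preserving, contractive and strongly continuous on $L^p(M)$ for $1\le p<\infty$, and $P_\varepsilon\mu\rightharpoonup\mu$ as $\varepsilon\to0$ for finite measures $\mu$. If $f$ is a compactly supported distribution, then $P_\varepsilon f$ is smooth and $\Delta P_\varepsilon f=P_\varepsilon\Delta f$. As $\varepsilon\to0$, the heat kernel and its derivatives tend to zero locally uniformly off the diagonal.

We call a ball $B=B_R(o)\Subset M$ \emph{$\Lambda$-regular} if $d=\operatorname{dist}(\cdot,o)$ is smooth in $B\setminus\{o\}$, $\Delta d\ge0$ there, and
\begin{equation}\label{FK}
\int_Bg^2\le\Lambda\,\mathcal V(\{g\ne0\})^{2/N}\int_B|\nabla g|^2\quad\text{for all }g\in H^1_0(B).
\end{equation}
This property passes to smaller concentric balls and is invariant under constant rescalings of the metric. All sufficiently small balls centred in a given compact set are $\Lambda$-regular, with a common $\Lambda$. On a Cartan--Hadamard manifold all balls are $\Lambda(N)$-regular, by Laplacian comparison and the Sobolev inequality of \cite{HS}.

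We use two facts about capacity, from \cite[Section 4]{BP}. Let $1<q<\infty$ and $p=q/(q-1)$. First, a finite measure on $\R^N$ that belongs to $L^1+W^{-2,q}$ vanishes on the Borel sets of zero $C_{2,p}$ capacity. Second, a finite nonnegative measure that vanishes on these sets is the limit, in total variation, of an increasing sequence of nonnegative compactly supported measures in $W^{-2,q}$.

\smallskip
Let $\Omega\Subset M$ be a smooth domain with nonempty boundary. The operator $u\mapsto-\Delta u^m$, with the condition $u^m\in W_0^{1,1}(\Omega)$, generates a continuous semigroup $S_t=S^\Omega_t$ on $L^1(\Omega)$, which is the limit of the implicit Euler scheme \cite{BS,CL}. The following properties are classical (see also \cite[Chapters 5, 6, 10, 11]{Vaz}).
\begin{itemize}
\item[(S1)] $S_t$ is an order-preserving contraction of $L^1(\Omega)$ with $S_t0=0$. For $k\ge0$ the function $t\mapsto\int_\Omega(S_tf-k)_+$ is nonincreasing. For $\lambda\neq0$ we have $S_t(\lambda f)=\lambda S_{|\lambda|^{m-1}t}f$.
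\item[(S2)] If $f$ is bounded, then $u(t)=S_tf$ is a bounded distributional solution with $u^m\in L^2((0,\infty);H^1_0(\Omega))$. If moreover $m>1$, then $\iint|\nabla u^{m-1/2}|^2\le C(m)\int_\Omega|f|^m$.
\end{itemize}
As observed in \cite{BC}, (S1) implies
\begin{equation}\label{BC1}
\|S_{t+h}f-S_tf\|_1\le C(m)\,\frac ht\,\|f\|_1\qquad(m\neq1).
\end{equation}
It also implies that $t^{-1/(1-m)}S_tf$ is nonincreasing in $t$ when $m<1$ and $f\ge0$, whence
\begin{equation}\label{BC2}
(1-m)\,t\,(S_tf)^m\le\int_0^t(S_rf)^m\,dr\qquad(m<1,\ f\ge0).
\end{equation}
These facts hold also when $\Omega=M$ is compact.

When $\partial\Omega\neq\emptyset$, let $G$ be the inverse of $-\Delta$ in $\Omega$ with Dirichlet conditions. Put $\rho:=G1$ and $\|f\|_\rho:=\int_\Omega|f|\rho$, and denote the corresponding space by $L^1_\rho$. Note that $\|Gf\|_1\le\|f\|_\rho$.

\begin{lem}\label{lem-S}
The map $f\mapsto(S_\cdot f)^m$ is continuous from $L^1(\Omega)$ to $L^1(\Omega\times(0,\infty))$. For $f,g\in L^1(\Omega)$,
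\begin{equation}\label{pot}
Gf-GS_tf=\int_0^t(S_rf)^m\,dr,\qquad\|S_tf-S_tg\|_\rho\le\|f-g\|_\rho .
\end{equation}
If $Gf\le Gg+c$ for a constant $c\ge0$, then $GS_tf\le GS_tg+c$ for all $t>0$.
\end{lem}

\begin{proof}
For bounded data, the identity in \eqref{pot} follows by testing the equation with $G\psi$, $\psi\in C_c^\infty(\Omega)$. Integrating it over $\Omega$ gives, for bounded $f\ge g$,
\[
\|S_tf-S_tg\|_\rho+\int_0^t\!\!\int_\Omega|(S_rf)^m-(S_rg)^m|=\|f-g\|_\rho .
\]
Comparison with $f\vee g$ and $f\wedge g$ gives the inequality $\le$ for all bounded $f,g$. The continuity statement and \eqref{pot} follow by density.

It suffices to prove the last assertion for one step of the Euler scheme. Let $Gu+hu^m=Gf$ and $Gv+hv^m=Gg$, with $h>0$. Then $D:=Gu-Gv-c\le h(v^m-u^m)$, so $\Delta D=v-u>0$ on $\{D>0\}$. By Kato's inequality $D_+\in W^{1,1}_0(\Omega)$ is subharmonic. Hence $D_+=0$.
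\end{proof}

\section{Auxiliary results on entropy solutions}\label{Aux}

In this section $M$ is arbitrary, so the results apply in its open subsets as well.

\subsection{Kato and energy inequalities}
Given $l,\lambda>0$, put
\begin{equation}\label{bjJ}
b(s):=(s-l)_+\wedge\lambda,\qquad j(r):=\int_0^rb(s^m)\,ds,\qquad J(r):=\int_0^rb(s)\,ds.
\end{equation}
The next proof uses the monotonicity of the equation in $H^{-1}$, which goes back to Brezis \cite{Br}.

\begin{lem}\label{lem-kato}
Let $u_1,u_2\in L^{m+1}_\loc(Q)$, and suppose that $\sigma_i:=\partial_tu_i-\Delta u_i^m$ are Radon measures. Then $\nabla b(u_1^m)\in L^2_\loc(Q)$ and, in $\mathcal D'(Q)$,
\begin{align}
\partial_t(u_1-u_2)_+&\le\Delta(u_1^m-u_2^m)_++|\sigma_1|+|\sigma_2|,\label{kato}\\
\partial_tj(u_1)+|\nabla b(u_1^m)|^2&\le\Delta J(u_1^m)+\lambda|\sigma_1|.\label{energy}
\end{align}
\end{lem}

\begin{proof}
The statement is local. Fix $Z=\Omega\times(t_1,t_2)\Subset Q$, with $\Omega$ a small ball, and let $(u,\sigma)$ be either pair $(u_i,\sigma_i)$. Take a cut-off $\chi=\chi_1(x)\chi_2(t)$ equal to $1$ near $\overline Z$. Apply $P_{1/n}$ and a mollification in time to $\chi u$, $\chi u^m$ and $\chi\sigma$. This gives smooth functions $a_n$, $w_n$ and $f_n$, with $a_n\to u$ in $L^{m+1}(Z)$ and $w_n\to u^m$ in $L^{(m+1)/m}(Z)$. Put $F_n:=\partial_ta_n-\Delta w_n$. The terms containing derivatives of $\chi$ are supported away from $\overline Z$, so $F_n-f_n\to0$ in $L^1(Z)$. Therefore
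\begin{equation}\label{Fn}
\limsup_{n\to\infty}\iint\psi|F_n|\le\int\psi\,d|\sigma|\quad\text{for }0\le\psi\in C_c(Z).
\end{equation}

Choose smooth functions $\varphi_n$ with $\varphi_n'>0$ and $\varphi_n(s)=s^m$ for $|s|\ge1/n$. Let $v_n$ solve
\[
\partial_tv_n=\Delta\varphi_n(v_n)+F_n\ \text{ in }Z,\qquad\varphi_n(v_n)-w_n\in L^2((t_1,t_2);H_0^1(\Omega)),\qquad v_n(t_1)=a_n(t_1).
\]
This nondegenerate problem has a bounded weak solution, smooth in $Z$ \cite[Chapter V]{LSU}. Testing $\partial_t(v_n-a_n)=\Delta(\varphi_n(v_n)-w_n)$ with $G(v_n-a_n)$ gives
\[
\iint_Z(v_n-a_n)(\varphi_n(v_n)-w_n)\le0 .
\]
Since $\varphi_n(s)-s^m\to0$ uniformly, Young's inequality shows that $v_n$ is bounded in $L^{m+1}(Z)$. It follows that $\iint_Z(v_n-u)(v_n^m-u^m)\to0$. Along a subsequence $v_n\to u$ a.e., and so $v_n\to u$ and $\varphi_n(v_n)\to u^m$ in $L^1(Z)$.

Let $v_n^1,v_n^2$ be the approximations of $u_1,u_2$. The classical Kato inequality gives
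\[
\partial_t(v_n^1-v_n^2)_+\le\Delta\big(\varphi_n(v_n^1)-\varphi_n(v_n^2)\big)_++|F_n^1|+|F_n^2| .
\]
If $n^{-m}<l$, multiplying the equation by $b(\varphi_n(v_n))=j'(v_n)$ gives
\[
\partial_tj(v_n)+|\nabla b(\varphi_n(v_n))|^2\le\Delta J(\varphi_n(v_n))+\lambda|F_n| .
\]
We let $n\to\infty$, using \eqref{Fn} and the weak lower semicontinuity of the gradient term.
\end{proof}

\begin{cor}\label{cor-kato}
Every distributional solution in $L^{m+1}_\loc(Q)$ is an entropy solution, and so is $S_tf$ in $\Omega\times(0,\infty)$ for every $f\in L^1(\Omega)$. Any two entropy solutions satisfy \eqref{kato} and \eqref{energy} with $\sigma_1=\sigma_2=0$.
\end{cor}

\begin{proof}
For the first claim apply \eqref{kato} to $u$ and the constant $k$, in both orders. The second follows from (S2) and Lemma \ref{lem-S}, since \eqref{ent} is preserved when $u$ and $u^m$ converge in $L^1_\loc$.

Now let $u$ be an entropy solution. For $k>0$ let $\Tk u:=\frac12(|u+k|-|u-k|)$ be its truncation at $\pm k$. Then
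\begin{equation}\label{trunc}
\partial_t\Tk u-\Delta(\Tk u)^m=\tfrac12\big(\kappa_k[u]-\kappa_{-k}[u]\big).
\end{equation}
By the equation,
\begin{equation}\label{kplus}
\tfrac12\kappa_{\pm k}[u]=\Delta(\pm u^m-k^m)_+-\partial_t(\pm u-k)_+ .
\end{equation}
The right-hand side tends to zero in $\mathcal D'(Q)$ as $k\to\infty$. Hence the mass of the nonnegative measures $\kappa_{\pm k}[u]$ on each compact set tends to zero. Apply Lemma \ref{lem-kato} to the truncations and let $k\to\infty$.
\end{proof}

\subsection{Local bounds and continuity in time}
Estimates of the following kind are well known for Euclidean weak solutions (cf.\ \cite{BCP,DaK}). We give a proof by De Giorgi's method that applies to entropy solutions.

\begin{pro}\label{pro-sup}
Let $m\ge1$, let $u$ be an entropy solution, and let $K\subset M$ be compact. Suppose that for every $x\in K$ the ball $B_R(x)$ is $\Lambda$-regular and $\int_{B_R(x)}|u(t)|\le A$ for a.e.\ $t$. Then
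\[
|u|\le C(N,m,\Lambda)\big(A^\beta t^{-\alpha}+AR^{-N}\big)\quad\text{a.e.\ in }K\times(0,T).
\]
\end{pro}

\begin{proof}
Fix $x\in K$ and $t_0\in(0,T)$, and put
\[
k_0:=A^\beta t_0^{-\alpha}+AR^{-N},\qquad r:=(A/k_0)^{1/N}\le R,\qquad\theta:=r^2k_0^{1-m}\le t_0 .
\]
Divide distances by $r$ and $u$ by $k_0$, and use the time variable $(t-t_0)/\theta$. Write $Q_a:=B_a(x)\times(-a,0)$. We obtain an entropy solution in $Q_1$ with $\int_{B_1}|u(t)|\le1$ and $u^m\in L^1(Q_{3/4})$. By symmetry and a covering argument, it suffices to prove that $u\le C$ in $Q_{1/4}$. Set
\[
Y(l,a):=\iint_{Q_a}(u^m-l)_+,\qquad V(l,a):=\operatorname*{ess\,sup}_{-a<t<0}\mathcal V\big(B_a\cap\{u^m(t)>l\}\big).
\]

Let $l\ge1$, $\frac14\le a'<a\le\frac34$ and $\delta:=a-a'$. Take a cut-off $\eta=\eta_1(d)\eta_2(t)$, with $\eta_1$ nonincreasing, that equals $1$ in $Q_{a'}$ and vanishes near the parabolic boundary of $Q_a$. Since $\Delta d\ge0$, we can arrange that $|\partial_t\eta^2|+|\nabla\eta|^2+(\Delta\eta^2)_+\le C\delta^{-2}$. We have $(u-l^{1/m})_+\le(u^m-l)_+$. Hence testing \eqref{kplus}, for $k=l^{1/m}$, with $\eta^2$ gives
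\begin{equation}\label{DG1}
V(l+\lambda,a')\le\frac{C\delta^{-2}\,Y(l,a)}{(l+\lambda)^{1/m}-l^{1/m}}\quad\text{for all }\lambda>0 .
\end{equation}
Next use \eqref{energy}, with $l+\lambda$ in place of $l$ in \eqref{bjJ}. The functions $j(u)$, $J(u^m)$ and $b(u^m)^2$ are at most $\lambda(u^m-l)_+$, so
\[
\iint_{Q_a}|\nabla(\eta\, b(u^m))|^2\le C\lambda\delta^{-2}Y(l,a).
\]
By \eqref{FK}, the set $Q_{a'}\cap\{u^m>l+2\lambda\}$ has measure at most $C\lambda^{-1}\delta^{-2}Y(l,a)V(l+\lambda,a)^{2/N}$. Integration over $\lambda>\lambda_0$ yields
\begin{equation}\label{DG2}
Y(l+2\lambda_0,a')\le C\delta^{-2}\,Y(l,a)\int_{\lambda_0}^\infty V(l+\lambda,a)^{2/N}\,\frac{d\lambda}\lambda .
\end{equation}

We first insert in \eqref{DG2} the bound $V(s,a)\le s^{-1/m}$, and take $\lambda_0=l=C'\delta^{-Nm}$ with $C'$ large. This gives $Y(3l,a')\le\frac12Y(0,a)$. Since $u_+^m\wedge3l\le(3l)^{1-1/m}u_+$, we get
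\[
Y(0,a')\le\tfrac12Y(0,a)+C(a-a')^{-N(m-1)} .
\]
As $Y(0,\frac34)<\infty$, the usual iteration over increasing radii gives $Y(0,\frac12)\le C$.

Now let $L\ge1$, $l_n:=L(2-2^{-n})$, $a_n:=\frac14(1+2^{-n})$ and $Y_n:=Y(l_n,a_n)$. For $\lambda\ge\lambda_0:=2^{-n-2}L$ we have $(l_n+\lambda)^{1/m}-l_n^{1/m}\ge c\,2^{-n}\lambda^{1/m}$. Use \eqref{DG1} between the radii $a_n$ and $\frac12(a_n+a_{n+1})$, and \eqref{DG2} between the latter and $a_{n+1}$. We obtain
\[
Y_{n+1}\le C^{n+1}L^{-\frac2{Nm}}\,Y_n^{1+\frac2N},\qquad Y_0\le C .
\]
If $L=L(N,m,\Lambda)$ is large enough, then $Y_n\to0$. Thus $u^m\le2L$ in $Q_{1/4}$.
\end{proof}

Put $\gamma:=\beta$ if $m\ge1$ and $\gamma:=1$ if $m<1$. Let $K$ be a compact subset of an open set $O$, and let $u$ be an entropy solution in $O\times(0,T)$ with $\int_O|u(t)|\le A$ for a.e.\ $t$. Then
\begin{equation}\label{flux}
\int_0^t\!\!\int_K|u|^m\le C(K,O,m,A)\,t^\gamma\quad\text{for }0<t<T\wedge1 .
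\end{equation}
For $m\ge1$ this follows by bounding $|u|^{m-1}$ with Proposition \ref{pro-sup}. For $m<1$ it is H\"older's inequality.

\begin{lem}\label{lem-cont}
Every entropy solution has a representative in $C((0,T);L^1_\loc(M))$, and is locally bounded if $m\ge1$. If $u,v$ are entropy solutions, $0\le\eta\in C_c^\infty(M)$ and $0<s<t<T$, then
\begin{equation}\label{K}
\int\eta\,(u(t)-v(t))_+\le\int\eta\,(u(s)-v(s))_++\int_s^t\!\!\int(u^m-v^m)_+\,\Delta\eta .
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega$ be a small ball and $0\le\eta\in C_c^\infty(\Omega)$. By \eqref{ent} with $k=0$, the function $t\mapsto\int_\Omega|u(t)|$ is essentially bounded on compact subintervals of $(0,T)$. For $m\ge1$, local boundedness then follows from Proposition \ref{pro-sup}.

Fix $t_0\in(0,T)$ and a small $\delta>0$. Let $s\in(t_0-\delta,t_0)$ be a Lebesgue point of $t\mapsto u(t)\in L^1(\Omega)$. Corollary \ref{cor-kato} and \eqref{flux} give, for a.e.\ $t\in(s,s+\delta)$,
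\[
\int\eta\,|u(t)-S_{t-s}u(s)|\le C\int_{t_0-\delta}^{t_0+\delta}\!\int_\Omega|u|^m+C\delta^\gamma .
\]
The right-hand side tends to zero with $\delta$, and $t\mapsto S_{t-s}u(s)$ is continuous. So $t\mapsto\eta u(t)\in L^1$ has zero essential oscillation at every $t_0$, and therefore has a continuous representative. Inequality \eqref{K} now follows from Corollary \ref{cor-kato}.
\end{proof}

\section{Existence of solutions: proofs}\label{Ex}

\subsection{Necessity of the capacity condition}\label{nec}
Let $m<1$, and let $u\in L^\infty((0,T);L^1(M))$ be an entropy solution with $u(t)\rightharpoonup\mu$. Then
\[
\mu=u(t)-\Delta\int_0^tu^m\,dr,\qquad\int_0^tu^m\,dr\in L^{1/m}(M).
\]
After multiplication by a cut-off supported in a chart, $\mu$ thus belongs to $L^1+W^{-2,1/m}$. The exponent conjugate to $1/m$ is $1/(1-m)$, so $\mu$ is diffuse.

\subsection{Construction of a solution}\label{constr}

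\begin{proof}[Proof of Theorem \ref{thm-ex}]
It remains to prove sufficiency. Let $\Omega_n$ be an exhaustion of $M$ by smooth relatively compact domains, with $\Omega_n=M$ if $M$ is compact. Let $f_n$ and $\bar f_n$ be the restrictions to $\Omega_n$ of $P_{1/n}(\chi_{\Omega_n}\mu)$ and $P_{1/n}(\chi_{\Omega_n}|\mu|)$. They are bounded functions, and
\[
|f_n|\le\bar f_n,\qquad\|\bar f_n\|_1\le|\mu|(M),\qquad f_n\rightharpoonup\mu,\qquad\bar f_n\rightharpoonup|\mu| .
\]
Put $u_n(t):=S^{\Omega_n}_tf_n$ and $\bar u_n(t):=S^{\Omega_n}_t\bar f_n\ge|u_n(t)|$. By \eqref{flux}, for $\eta\in C_c^\infty(M)$, $t<1$ and large $n$,
\begin{equation}\label{init}
\Big|\int\eta\,(u_n(t)-f_n)\Big|+\Big|\int\eta\,(\bar u_n(t)-\bar f_n)\Big|\le C_\eta t^\gamma .
\end{equation}

\emph{Step 1: local uniform integrability.} We claim that, for $t>0$ and $K$ compact,
\begin{equation}\label{ui}
\lim_{k\to\infty}\limsup_{n\to\infty}\int_K(\bar u_n(t)-k)_+=0 .
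\end{equation}
For $m\ge1$ this follows from Proposition \ref{pro-sup}. For $m<1$ we combine \eqref{BC2} with a potential estimate, in the spirit of \cite{P87,BV}.

Given $\varepsilon>0$, there is a compactly supported measure $\mu'$, locally in $W^{-2,1/m}$, with $0\le\mu'\le|\mu|$ and $(|\mu|-\mu')(M)<\varepsilon$. We can write $\mu'=h-\Delta g$, where $h\in C_c^\infty(M)$ and $g\in L^{1/m}(M)$ has compact support. Indeed, by a partition of unity we may assume that $\supp\mu'$ lies in a small ball. The Green potential of $\mu'$ in that ball is in $L^{1/m}$, by duality with the $W^{2,1/(1-m)}$ elliptic estimate. We take for $g$ its product with a cut-off equal to $1$ near $\supp\mu'$.

Let $u_n'(t):=S_t^{\Omega_n}(P_{1/n}\mu')$ and $H_n:=\int_0^t(u_n')^m\,dr$. Then $-\Delta H_n\le P_{1/n}\mu'$, so
\[
-\Delta(H_n-P_{1/n}g)\le\|h\|_\infty\quad\text{in }\Omega_n .
\]
The functions $H_n-P_{1/n}g$ are bounded in $L^{1/m}(\Omega_n)$. By the local maximum principle they are uniformly bounded above on $K$ for large $n$. Hence \eqref{BC2} gives $u_n'(t)\le C(1+|P_{1/n}g|^{1/m})$ on $K$, and the right-hand side converges in $L^1(K)$. Since $\|\bar u_n(t)-u_n'(t)\|_1\le\varepsilon$ for large $n$, \eqref{ui} follows.

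\emph{Step 2: global uniform integrability.} Let $0<\tau<s\wedge1$ and $\eta\in C_c^\infty(M)$ with $0\le\eta\le1$. By (S1) and \eqref{init},
\[
\int_{\Omega_n}(\bar u_n(s)-k)_+\le\int_{\Omega_n}(\bar u_n(\tau)-k)_+\le\int\eta\,(\bar u_n(\tau)-k)_++|\mu|(M)-\int\eta\bar f_n+C_\eta\tau^\gamma .
\]
Letting $n\to\infty$, $k\to\infty$, $\tau\to0$ and $\eta\uparrow1$, in this order, we get
\begin{equation}\label{gui}
\lim_{k\to\infty}\limsup_{n\to\infty}\int_{\Omega_n}(\bar u_n(s)-k)_+=0\quad\text{for all }s>0 .
\end{equation}

\emph{Step 3: passage to the limit.} Let $m\ne1$ and $t>0$. The sequence $u_n^m(t)$ is bounded in $L^1_\loc(M)$, and by \eqref{BC1} the measures $\Delta u_n^m(t)$ have mass at most $C/t$. By elliptic regularity $u_n^m(t)$ is precompact in $L^1_\loc(M)$. By \eqref{ui} and Vitali's theorem, so is $u_n(t)$. From \eqref{BC1} and Ascoli's theorem, a subsequence converges to some $u$ in $L^1_\loc(M)$, locally uniformly in $t>0$. For $m=1$ the same follows from interior parabolic estimates.

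Moreover $u_n^m\to u^m$ in $L^1_\loc$, by H\"older's inequality if $m<1$ and by Proposition \ref{pro-sup} if $m\ge1$. Thus $u$ is an entropy solution with $\|u(t)\|_1\le|\mu|(M)$, and $u(t)\rightharpoonup\mu$ by \eqref{init}. For every open $O\Subset M$ we have $\liminf_{t\to0}\int_O|u(t)|\ge|\mu|(O)$, and therefore $\limsup_{t\to0}\int_{M\setminus O}|u(t)|\le|\mu|(M\setminus O)$. So the convergence is narrow.

\emph{Step 4: the condition at infinity.} Let $k>0$ and $H:=\int_s^t(\pm u_n^m-k^m)_+\,dr\in H_0^1(\Omega_n)$. By \eqref{kplus},
\[
\tfrac12\kappa_{\pm k}[u_n](\,\cdot\times(s,t))\le\Delta H+(\bar u_n(s)-k)_+\quad\text{in }\Omega_n .
\]
Test with the superharmonic functions $1-e^{-i\rho}\in H^1_0(\Omega_n)$, $i\in\mathbb N$, and let $i\to\infty$; if $M$ is compact, test with $1$. Since $H\ge0$, we get
\[
\kappa_{\pm k}[u_n](\Omega_n\times(s,t))\le2\int_{\Omega_n}(\bar u_n(s)-k)_+ .
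\]
Now \eqref{inf} follows from \eqref{gui}, because the mass of an open set is lower semicontinuous under vague convergence.
\end{proof}

\section{Proof of the trace and uniqueness results}\label{Un}

\subsection{Outline of the argument}
Let $z_1,z_2$ be two of the functions $u_\pm,v_\pm$. They are nonnegative subsolutions, and have initial traces $\zeta_1,\zeta_2$. We shall prove that
\begin{equation}\label{min}
z_1(t)\wedge z_2(t)\rightharpoonup\zeta_1\wedge\zeta_2\quad\text{as }t\to0 .
\end{equation}
First we show that, for small times, each $z_i$ is close in norm to an orbit of $S_t$. Because the nonlinearity is odd, the same semigroup serves for positive and negative parts. Then we extract from $z_1(s)$ and $z_2(s)$ two portions that converge vaguely to $\zeta_1\wedge\zeta_2$ as $s\to0$. By the next lemma their evolutions have a common weak limit, which lies below both orbits.

\subsection{Weak stability for nonnegative data}
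The following is a sequential form of Pierre's theorem \cite{P82}.

\begin{lem}\label{lem-weak}
Let $f_n,g_n\ge0$ be bounded sequences in $L^1(\Omega)$ with $f_n-g_n\rightharpoonup0$ in $\Omega$. Suppose that for every $\tau>0$ the sequences $S_\tau f_n$ and $S_\tau g_n$ are uniformly integrable in $L^1_\rho$. Then $S_tf_n-S_tg_n\to0$ in $\mathcal D'(\Omega)$ for every $t>0$.
\end{lem}

\begin{proof}
Let $P^\Omega_\varepsilon$ be the Dirichlet heat semigroup, so that $G-P^\Omega_\varepsilon G=\int_0^\varepsilon P_r^\Omega\,dr$. The kernel of $P^\Omega_\varepsilon G$ is continuous on $\overline\Omega\times\overline\Omega$ and vanishes on the boundary. Hence $P^\Omega_\varepsilon G(f_n-g_n)\to0$ uniformly, for each $\varepsilon>0$.

Fix $\tau\in(0,1)$ and $k>0$, and put $h_n:=(S_\tau f_n)\wedge k$. By \eqref{pot}, $Gh_n\le GS_\tau f_n\le Gf_n$. Thus
\[
Gh_n\le P^\Omega_\varepsilon Gh_n+\varepsilon k\le P^\Omega_\varepsilon Gf_n+\varepsilon k\le Gg_n+\|P^\Omega_\varepsilon G(f_n-g_n)\|_\infty+\varepsilon k .
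\]
Since $\varepsilon$ is arbitrary, $Gh_n\le Gg_n+c_n$ with constants $0\le c_n\to0$. Lemma \ref{lem-S} gives $GS_th_n\le GS_tg_n+c_n$. Therefore
\[
G(S_tf_n-S_tg_n)\le\int_t^{t+\tau}(S_rf_n)^m\,dr+G(S_tS_\tau f_n-S_th_n)+c_n .
\]
Integrate against $0\le\psi\in C_c(\Omega)$. Apply \eqref{flux} to the solutions with data $S_tf_n$, and use the contraction in \eqref{pot}. This yields
\[
\limsup_{n\to\infty}\int\psi\,G(S_tf_n-S_tg_n)\le C\tau^\gamma+\|\psi\|_\infty\sup_n\|(S_\tau f_n-k)_+\|_\rho ,
\]
with $C$ independent of $\tau$ and $k$. Let $k\to\infty$ and then $\tau\to0$, and exchange the roles of $f_n$ and $g_n$. We find that $G(S_tf_n-S_tg_n)\to0$ in $\mathcal D'(\Omega)$, and we conclude by applying $-\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tr}}
\emph{Step 1: existence of traces.} Let $z$ be one of $u_\pm,v_\pm$. Since $-u$ and $-v$ are entropy solutions too, we may suppose that $z=u_+$. For $0\le\eta\in C_c^\infty(M)$ and small $s<t$, \eqref{K} and \eqref{flux} give $\int\eta z(t)\le\int\eta z(s)+Ct^\gamma$. Hence
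\[
\limsup_{t\to0}\int\eta z(t)\le\liminf_{s\to0}\int\eta z(s).
\]
By \eqref{locmass}, $z(t)$ converges vaguely to a nonnegative Radon measure. In particular $\mu$ and $\nu$ exist.

\emph{Step 2: approximation by the semigroup.} Fix a small ball $\Omega$ and $0\le\eta\in C_c^\infty(\Omega)$. Apply \eqref{K} in $\Omega$ to $u$ and to the nonnegative solution $S_{t-s}z(s)$, whose value at $t=s$ lies above $u(s)$. By \eqref{flux},
\[
\int\eta\,\big(z(t)-S_{t-s}z(s)\big)_+\le Ct^\gamma .
\]
The equation for $S_{t-s}z(s)$ and \eqref{flux} also give
\[
\int\eta\,\big(S_{t-s}z(s)-z(t)\big)\le\int\eta\,\big(z(s)-z(t)\big)+Ct^\gamma .
\]
Since $|a|=2a_+-a$, Step 1 shows that $\int\eta\,|z(t)-S_{t-s}z(s)|\to0$ as $t\to0$, uniformly in $s\in(0,t)$. All these functions are bounded in $L^1(\Omega)$, and $\rho$ is a uniform limit of such functions $\eta$. Therefore
\[
\omega(\tau):=\sup_{0<s<t\le\tau}\|z(t)-S_{t-s}z(s)\|_\rho\to0\quad\text{as }\tau\to0 .
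\]

Fix $s_n\downarrow0$ and $t>0$. If $r<t$ is small and $s_n<r$, then by \eqref{pot}
\[
\|S_tz(s_n)-S_{t-r+s_n}z(r)\|_\rho\le\|S_{r-s_n}z(s_n)-z(r)\|_\rho\le\omega(r).
\]
As $S_{t-r+s_n}z(r)$ converges and $r$ is arbitrary, $S_tz(s_n)$ is a Cauchy sequence in $L^1_\rho$. Call its limit $F(t)$. Comparing $S_tz(s_n)$ with $z(t+s_n)$, we see that
\begin{equation}\label{Fz}
\|F(t)-z(t)\|_\rho\le\omega(2t)\to0\quad\text{as }t\to0 .
\end{equation}

\emph{Step 3: proof of \eqref{min}.} Let $F_1,F_2$ correspond to $z_1,z_2$, and put $\zeta:=\zeta_1\wedge\zeta_2$. There are functions $f_n^i$ such that
\[
0\le f_n^i\le z_i(s_n),\qquad f_n^i\rightharpoonup\zeta\ \text{ in }\Omega\qquad(i=1,2).
\]
To find them, approximate the density $d\zeta/d\zeta_i$ in $L^1(\Omega,\zeta_i)$ by functions $\theta\in C_c(\Omega)$ with $0\le\theta\le1$. For each of these $\theta z_i(s_n)\rightharpoonup\theta\zeta_i$. A diagonal argument applies, since vague convergence is metrizable on bounded sets of measures.

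For every $t>0$ we have $0\le S_tf_n^i\le S_tz_i(s_n)$, and the right-hand side converges to $F_i(t)$ in $L^1_\rho$. So $S_tf_n^i$ is uniformly integrable in $L^1_\rho$. Fix a small $t$. By the Dunford--Pettis theorem and Lemma \ref{lem-weak}, along a subsequence $S_tf_n^1$ and $S_tf_n^2$ converge weakly in $L^1_\rho$ to the same function $E$. Then $E\le F_1(t)\wedge F_2(t)$. By \eqref{flux}, for $0\le\eta\in C_c^\infty(\Omega)$,
\[
\int\eta\,\big(F_1(t)\wedge F_2(t)\big)\ge\int\eta E\ge\int\eta\,d\zeta-Ct^\gamma .
\]
In view of \eqref{Fz}, every vague limit point of $z_1(t)\wedge z_2(t)$ as $t\to0$ is at least $\zeta$ in $\Omega$. It is also at most $\zeta_1$ and at most $\zeta_2$. Since $\Omega$ is arbitrary, \eqref{min} follows.

\emph{Step 4: conclusion.} Take $z_1=u_+$ and $z_2=u_-$. By \eqref{min} their traces are mutually singular. Their difference is $\mu$, so they are $\mu_+$ and $\mu_-$. The same holds for $v$. Finally,
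\[
(u-v)_+=(u_+-u_+\wedge v_+)+(v_--u_-\wedge v_-),
\]
and the same identity holds for measures. Hence \eqref{min} gives $(u(t)-v(t))_+\rightharpoonup(\mu-\nu)_+$. \qed

\subsection{From local to global estimates, and proof of Theorem \ref{thm-un}}
The next lemma adapts the argument of \cite{Yau}. It replaces the cut-off functions with bounded Laplacian for which \cite{GMP} needs the Ricci bound.

\begin{lem}\label{lem-yau}
Let $M$ be complete, $1<p<\infty$ and $0\le H\in L^p(M)$. Let $0\le f\in L^1_\loc(M)$ vanish a.e.\ on $\{H=0\}$, and let $\sigma$ be a finite nonnegative measure. If $f\le\sigma+\Delta H$ in $\mathcal D'(M)$, then $\int_Mf\le\sigma(M)$.
\end{lem}

\begin{proof}
Take $\xi,\chi\in C_c^\infty(M)$ with values in $[0,1]$ and $\chi=1$ near $\supp\xi$. The smooth positive functions $H_\varepsilon:=P_\varepsilon(\chi H)+\varepsilon$ satisfy
\[
P_\varepsilon(\chi f)\le P_\varepsilon\sigma+\Delta H_\varepsilon+o(1)\quad\text{uniformly on }\supp\xi,\text{ as }\varepsilon\to0 .
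\]
For $\delta>0$ let $g(s):=s^{p-1}/(s^{p-1}+\delta)$. Then $0\le g\le1$ and $g^2/g'=s^p/((p-1)\delta)$. Integration by parts and Young's inequality give
\[
\int\xi^2g(H_\varepsilon)\Delta H_\varepsilon\le\int|\nabla\xi|^2\,\frac{g(H_\varepsilon)^2}{g'(H_\varepsilon)}=\frac1{(p-1)\delta}\int|\nabla\xi|^2H_\varepsilon^p .
\]
Multiply the first inequality by $\xi^2g(H_\varepsilon)$, integrate, and let $\varepsilon\to0$. We obtain
\[
\int\xi^2g(H)f\le\sigma(M)+\frac{\|\nabla\xi\|_\infty^2\,\|H\|_p^p}{(p-1)\delta}.
\]
By completeness we can let $\xi\to1$ with $\|\nabla\xi\|_\infty\to0$. Then we let $\delta\to0$, so that $g(H)\uparrow\chi_{\{H>0\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-un}]
Fix $0<s<t<T$ and $k>0$, and put
\[
f:=(\Tk u(t)-\Tk v(t))_+,\qquad H:=\int_s^t\big((\Tk u)^m-(\Tk v)^m\big)_+\,dr .
\]
The truncations are bounded in $L^1\cap L^\infty$, so $H\in L^{(m+1)/m}(M)$. On $\{H=0\}$ we have $\Tk u\le\Tk v$ at almost all times in $(s,t)$. By continuity in time, $f=0$ a.e.\ on that set. Integrating \eqref{kato} in time and using \eqref{trunc}, we get
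\[
f\le(u(s)-v(s))_++\sigma^k+\Delta H ,
\]
where $\sigma^k$ is the projection onto $M$ of the restriction to $M\times[s,t]$ of $\kappa_k[u]+\kappa_{-k}[u]+\kappa_k[v]+\kappa_{-k}[v]$. By \eqref{inf}, $\sigma^k(M)\to0$. We apply Lemma \ref{lem-yau} and let $k\to\infty$:
\begin{equation}\label{st}
\int_M(u(t)-v(t))_+\le\int_M(u(s)-v(s))_+ .
\end{equation}

Let $s_n\downarrow0$. By Prokhorov's theorem for signed measures \cite[Theorem 8.6.2]{Bog}, a narrowly convergent sequence of finite signed measures on a complete separable metric space has uniformly tight total variations. So $(u(s_n)-v(s_n))_+$ is tight. By Theorem \ref{thm-tr} it converges vaguely to $(\mu-\nu)_+$, and hence its integral converges to $(\mu-\nu)_+(M)$. This proves \eqref{contr}.

Now let $m>1$. Suppose first that $\mu\in L^1\cap L^\infty(M)$, and let $u_n,f_n$ be as in Section \ref{constr}. We have $|\nabla u_n^m|=C|u_n|^{1/2}|\nabla u_n^{m-1/2}|$. By (S2), $\nabla u_n^m$ is bounded in $L^1(\Omega_n\times(0,t))$, uniformly in $n$. Therefore
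\[
\Big|\int\xi\,u(t)-\int\xi\,d\mu\Big|\le C\|\nabla\xi\|_\infty\quad\text{for all }\xi\in C_c^\infty(M),
\]
and mass is conserved because $M$ is complete. By \eqref{contr} the same is true for all data in $L^1(M)$. For a general $\mu$ and $s>0$, Lemma \ref{lem-cont} and \eqref{st} with $v=0$ show that $u(t)\to u(s)$ in $L^1(M)$ as $t\downarrow s$. So $u(s+\cdot)$ is the solution with datum $u(s)$. Thus $\int_Mu(t)$ is constant, and it equals $\mu(M)$ by narrow convergence.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-all} and \ref{thm-eu}}
Let $u,v$ be entropy solutions that satisfy \eqref{locmass} and have the same trace. By Theorem \ref{thm-tr} and \eqref{flux} we can let $s\to0$ in \eqref{K}. For each $t\in(0,T)$ this gives
\begin{equation}\label{sub}
|u(t)-v(t)|\le\Delta H\quad\text{in }\mathcal D'(M),\qquad H:=\int_0^t|u^m-v^m|\,dr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-all}]
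The trace $\mu$ of $u$ is finite, and if $m<1$ it is diffuse by Section \ref{nec}. Let $v$ be the solution with datum $\mu$ given by Theorem \ref{thm-ex}. If $m<1$, then $H\in L^{1/m}(M)$, and $u(t)=v(t)$ by \eqref{sub} and Lemma \ref{lem-yau} with $\sigma=0$.

Let $M$ be a Cartan--Hadamard manifold and $m\ge1$. Proposition \ref{pro-sup}, with $R\to\infty$, gives the stated bound for $v$ and also $|u|\le Ct^{-\alpha}$. Since $\alpha(m-1)<1$, it follows that $H\in L^1(M)$. Test \eqref{sub} with $\xi_R=\xi(d/R)$, where $\xi$ is a nonincreasing cut-off equal to $1$ near $0$. As $\Delta d\ge0$, we have $\Delta\xi_R\le CR^{-2}$. Letting $R\to\infty$ gives $u(t)=v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eu}]
Once \eqref{sub} is known, we can argue as in \cite{HP,BCP}. Put $z:=|u-v|$.

Let $m<1$, so that $|u^m-v^m|\le2z^m$. Take a cut-off $\eta$, equal to $1$ in $B_R$ and supported in $B_{2R}$, with $|\Delta\eta|\le CR^{-2}\eta^m$; a high power of a standard cut-off will do. By \eqref{sub} and H\"older's inequality, the bounded function $y(t):=\int\eta z(t)$ satisfies $y(t)\le CR^{N(1-m)-2}\int_0^ty^m$. Hence $\sup y\le CR^{N-2/(1-m)}$. By Jensen's inequality, the mean of $H$ over $B_R$ tends to zero as $R\to\infty$. Since $H$ is nonnegative and subharmonic, $H=0$.

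Let $m>1$. Proposition \ref{pro-sup} and \eqref{growth} give
\[
|u^m-v^m|\le Ct^{\beta-1}(1+|x|^2)\,z .
\]
Let $\phi:=(1+|x|^2)^{-a}$ with $2a>N+2/(m-1)$. By \eqref{growth}, $y(t):=\int\phi z(t)$ is bounded. For standard cut-offs $\xi_R$, $R\ge1$, we have $|\Delta(\phi\xi_R)|\le C\phi/(1+|x|^2)$. Testing \eqref{sub} with $\phi\xi_R$ and letting $R\to\infty$ gives $y(t)\le C\int_0^tr^{\beta-1}y(r)\,dr$. By Gronwall's lemma $y=0$.
\end{proof}

\section{Nonuniqueness of distributional solutions: proof}\label{Non}

We use convex integration along a staircase laminate. This device is due to Faraco \cite{Fa}, and Colombo and Tione \cite{CT} used it to construct very weak solutions of the $p$-Laplace equation.

Fix $Z=B\times I\Subset Q$, where $I$ is an open interval and the closure of the ball $B$ lies in a chart with first coordinate $x_1$. For $U\in C_c^\infty(Z)$ put $DU:=(\Delta U,\partial_tU)$. Any $L^1$ limit $(u,w)$ of such pairs satisfies $u_t=\Delta w$. We look for a limit with values in the graph
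\[
\Gamma:=\{(a,a^m):a\in\R\}.
\]

\subsection{Oscillations}
Let $\mathbf e$ be $(1,0)$ or $(0,1)$. A \emph{splitting in the direction $\mathbf e$} is a weakly continuous family $(\nu_X)_{X\in\R^2}$ of probability measures with these properties: $\nu_X$ is carried by $X+\R\mathbf e$ and has barycentre $X$, the supports are bounded locally uniformly in $X$, and $\nu_0=\delta_0$.

\begin{lem}\label{lem-osc}
Let $\nu$ be a splitting and $U\in C_c^\infty(Z)$, and let finitely many functions $F\in C(\overline Z\times\R^2)$ be given. For every $\varepsilon>0$ there is $U'\in C_c^\infty(Z)$ such that $\|U'-U\|_\infty<\varepsilon$ and, for each given $F$,
\[
\sup_{t\in I}\Big|\int_BF(x,t,DU')\,d\mathcal V-\int_B\int F(x,t,Y)\,d\nu_{DU(x,t)}(Y)\,d\mathcal V\Big|<\varepsilon .
\]
\end{lem}

\begin{proof}
Write $\nu_{DU(x,t)}$ as the image of Lebesgue measure on $(0,1)$ under $\theta\mapsto DU(x,t)+p(x,t,\theta)\mathbf e$, with $p$ nondecreasing in $\theta$. Extend $p$ periodically in $\theta$. Then $p$ is bounded and has zero mean in $\theta$, and $(x,t)\mapsto p(x,t,\cdot)\in L^1(0,1)$ is continuous with compact support in $Z$. Mollify $p$ in all variables. This preserves the bound and the zero mean, and changes $\int_0^1F(x,t,DU+p\,\mathbf e)\,d\theta$ by a uniformly small amount. So we may assume that $p$ is smooth.

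Let $p_1,p_2$ be the periodic functions with zero mean such that $\partial_\theta p_1=p$ and $\partial_\theta p_2=p_1$. Set
\begin{align*}
V_n&:=n^{-2}|\nabla x_1|^{-2}p_2(x,t,\theta_n),&\theta_n&:=nx_1,&&\text{if }\mathbf e=(1,0),\\
V_n&:=n^{-3}p_1(x,t,\theta_n),&\theta_n&:=nx_1+n^3t,&&\text{if }\mathbf e=(0,1).
\end{align*}
In both cases $V_n\in C_c^\infty(Z)$, $V_n\to0$ and $DV_n=p(x,t,\theta_n)\mathbf e+O(1/n)$, uniformly. If $\Phi(x,t,\theta)$ is continuous and periodic in $\theta$, then $\int_B\Phi(x,t,nx_1+c)\,d\mathcal V\to\int_B\int_0^1\Phi\,d\theta\,d\mathcal V$, uniformly in $t$ and $c$. So $U'=U+V_n$ has the required properties for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-non}}
\emph{Step 1: two splittings.} Choose $\lambda>0$ with $q<m+\frac1{1+\lambda}-\frac m{1+\lambda^m}$. The function
\[
\vartheta(r):=r^q\cdot\frac{1+\lambda}{r+\lambda}\cdot\frac{r^m+\lambda^m}{r^m(1+\lambda^m)}
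\]
satisfies $\vartheta(1)=1$ and $\vartheta'(1)<0$. Fix $r>1$ with $\vartheta:=\vartheta(r)<1$.

For $X\in\Gamma$ let $\nu^1_X=\nu_X^2=\delta_X$. For $X=(a,b^m)\notin\Gamma$ put
\[
\ell=\ell(X):=\max\{|a|,|b|/\lambda\},\qquad\varsigma:=\operatorname{sign}(b-a).
\]
Let $\nu_X^1$ and $\nu^2_X$ be the probability measures with barycentre $X$ carried, respectively, by
\[
\big\{(b,b^m),\ (-\varsigma r\ell,b^m)\big\}\qquad\text{and}\qquad\big\{(a,a^m),\ (a,(\varsigma\lambda\ell)^m)\big\}.
\]
They exist because $-r\ell<\varsigma a<\varsigma b\le\lambda\ell$. Both families are continuous off $\Gamma$. The variance of either measure is the product of the distances from $X$ to the two points, and it tends to zero as $X$ approaches a point of $\Gamma$. Hence $\nu^1$ and $\nu^2$ are splittings, in the directions $(1,0)$ and $(0,1)$. For $F\in C(\R^2)$ define
\[
\mathcal EF(X):=\iint F(Y')\,d\nu^2_Y(Y')\,d\nu^1_X(Y).
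\]

\emph{Step 2: a Lyapunov function.} Write $s\circ(a,w):=(sa,s^mw)$ for $s\in\R$, and let $X_0:=(-1,\lambda^m)$. Both splittings commute with these dilations. Starting from $X\notin\Gamma$, the two successive splittings send all the mass to $\Gamma$, except for a mass $\pi(X)<1$ placed at $(\varsigma r\ell)\circ X_0$. Computing the weights for $X=X_0$ gives $\pi(X_0)r^q=\vartheta$. Consequently, if $F$ vanishes on $\Gamma$ and $F(s\circ X)=|s|^qF(X)$, then $\mathcal EF$ has the same two properties, and
\[
\mathcal EF(X)=\pi(X)(r\ell(X))^qF(X_0)\quad(X\notin\Gamma),\qquad\mathcal E^2F=\vartheta\,\mathcal EF .
\]

Let $\mathcal N(a,w):=|a|^q+|w|^{q/m}$ and $e(X):=\mathcal E[\mathcal N(\cdot-X)](X)$. The function $e$ is continuous and nonnegative, vanishes exactly on $\Gamma$, and satisfies $e(s\circ X)=|s|^qe(X)$. Choose $A>0$ with $\vartheta_1:=\vartheta+1/A<1$, and put $c:=e+A\,\mathcal Ee$. Then
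\begin{equation}\label{lyap}
e\le c,\qquad\mathcal Ec=(1+A\vartheta)\,\mathcal Ee\le\vartheta_1c .
\end{equation}

\emph{Step 3: iteration.} Take any $U_0\in C_c^\infty(Z)$ and $\varepsilon>0$. Given $U_n$, put $C_n:=\sup_t\int_Bc(DU_n)$. Consider the two functions $F=c(Y)$ and $F=\mathcal N(Y-DU_n(x,t))$. Apply Lemma \ref{lem-osc} first to $U_n$, with $\nu^1$ and the functions $\int F(x,t,\cdot)\,d\nu^2_Y$. Then apply it to the result, with $\nu^2$ and the functions $F$. By \eqref{lyap} we obtain $U_{n+1}\in C_c^\infty(Z)$ such that $\|U_{n+1}-U_n\|_\infty\le2^{-n-1}\varepsilon$ and
\[
C_{n+1}\le\vartheta_1C_n+2^{-n},\qquad\sup_t\int_B\mathcal N(DU_{n+1}-DU_n)\le C_n+2^{-n}.
\]

Thus $C_n\to0$ geometrically. It follows that $U_n\to U$ uniformly, that $\Delta U_n\to u$ in $L^q(M)$ uniformly in $t$, and that $\partial_tU_n\to w$ in $L^{q/m}(M)$ uniformly in $t$. By Fatou's lemma $c(u,w)=0$ a.e., that is, $w=u^m$. So $u\in C((0,T);L^q(M))$ is a distributional solution supported in $\overline Z$. Finally, $\int_0^tu^m\,dr=U(t)$ and $\|U-U_0\|_\infty\le\varepsilon$. Since $U_0$ and $\varepsilon$ are arbitrary, there are infinitely many such solutions. \qed

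\end{document}
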